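# The 1/Z Expansion for Helium-type Systems: Convergence up to the Critical Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two old questions about the $1/Z$ expansion of the ground state energy of two-electron atoms: its radius of convergence and the size of its coefficients. The radius depends on singularities at complex coupling, which variational methods do not see. We show that the energy is parametrized by a Stieltjes function. As a result, finitely many data at real coupling exclude complex singularities from explicit regions.

Assuming a short table of such data, we prove Reinhardt's conjecture that the radius is exactly the inverse critical charge. The series then converges for all $Z\ge Z_c$, in particular for $H^-$. The data are known numerically to more digits than we need, but we do not certify them. Without any numerical input, we prove that the large order law proposed by Baker, Freund, Hill and Morgan is false.

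**Keywords:** $1/Z$ expansion, critical charge, eigenvalues at the threshold, Stieltjes functions

## 1 Introduction

Most perturbation series of quantum mechanics diverge. The expansion of atomic energies in the inverse nuclear charge is a rare exception, and one would like to know how far it converges. We consider
$$H_U=T-V+UW,\qquad T=-\tfrac12(\Delta_1+\Delta_2),\quad V=\frac1{|x_1|}+\frac1{|x_2|},\quad W=\frac1{|x_1-x_2|}.$$
Up to scaling, this is the two-electron atom with nuclear charge $Z=1/U$. We work on the space $\mathcal H$ of functions in $L^2(\mathbb R^6)$ which are invariant under exchange of the particles and under simultaneous rotations. Let $E_U$ and $E_U^{(2)}$ be the first two min–max values of $H_U$.

For $U\ge0$ the essential spectrum starts at $-1/2$, and $E_U$ reaches this threshold at a critical coupling $U_c=1/Z_c$. One has $1<U_c\le2$ by results of Bethe [1] and Lieb [2]. For all $0\le U\le U_c$, including the endpoint [3, 4], there is a unique positive normalized ground state $\Psi_U$. We set $w_U=\langle\Psi_U,W\Psi_U\rangle$.

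The series
$$\mathcal E(U)=\sum_{n\ge0}e_nU^n=-1+\tfrac58U-\dots$$
for $E_U$ goes back to Hylleraas [5]. Kato [6] proved that its radius of convergence $U_*$ is positive. His explicit bound, and its improvement by Ahlrichs [7], do not reach the hydrogen anion, where $U=1$.

Stillinger [8] argued that $U_*>U_c$, while Reinhardt [9] conjectured that $U_*=U_c$. Baker, Freund, Hill and Morgan [10] computed about 400 coefficients. Their results supported Reinhardt, and they proposed the law
$$e_n\sim C\,U_c^{-n}\,n^{b}\,e^{-a\sqrt n},\qquad a>0. \tag{1.1}$$
Both conclusions have been disputed. See [11, 12] for the numerical evidence, and [13] for a recent proposal of a branch point beyond $U_c$.

Our first theorem uses the following information about real couplings.

**Hypothesis (Num).** *The inequalities in the middle column hold.*

| $U$ | assumed | published values |
|---|---|---|
| $U_c$ | $1.097\le U_c\le1.098$, $\ w_U\ge0.24$ | $U_c=1.0976608$, $w_U=0.2451891$ [14] |
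| $1$ | $\lvert E_U+0.52775\rvert\le10^{-5}$, $\ w_U\ge0.311$ | $E_U=-0.5277510$, $w_U=0.3110215$ [15, 16] |
| $10/13$ | $\lvert E_U+0.60941\rvert\le10^{-5}$, $\ w_U\ge0.389$ | $E_U=-0.6094063$, $E_{4/5}=-0.5974882$ [12] |
| $1/2$ | $\lvert E_U+0.72593\rvert\le10^{-5}$, $\ E_U^{(2)}\ge-0.5365$ | $E_U=-0.7259311$, $E_U^{(2)}=-0.5364935$ [15, 16] |

In the third row, the two published energies give $w_{10/13}>0.3892$, because $\sqrt{-E_U}$ is convex (see Section 3). Our main results are the following.

**Theorem 1.1 (Convergence up to the critical charge).** *Assume (Num). Then $U_*=U_c$, and $U_c$ is the only singular point of $\mathcal E$ on the circle of convergence. Moreover, there are $c,C>0$ with*
$$|e_n|\le C\,U_c^{-n}\exp(-c\,n^{1/3}). \tag{1.2}$$
*In particular, the $1/Z$ expansion converges absolutely to the ground state energy for every $Z\ge Z_c$.*

The exponent in (1.2) cannot be improved.

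**Theorem 1.2 (Lower bound for the coefficients).** *Without any hypothesis, $5/8<U_*\le U_c$, and for every $\beta>1/3$*
$$\limsup_{n\to\infty}\,|e_n|\,U_c^{\,n}\exp(n^\beta)=\infty .$$
*In particular, (1.1) is false.*

**Remark 1.** Theorem 1.1 is conditional. The published values come from high precision variational calculations. We have not certified them, and we know of no rigorous enclosure of the whole table. What we prove is that these few real inequalities settle the conjecture. All numerical steps below can be checked with a pocket calculator. No other theorem in this paper uses (Num).

Both theorems rest on a hidden positivity of the perturbation series.

**Theorem 1.3 (Stieltjes parametrization).** *Let $g=1-\sqrt{5/8}$. There is a finite positive measure $\nu$ on $\mathbb R$ with compact support such that, for all large $|u|$,*
$$U=\frac{g}{u-y(u)},\qquad \mathcal E(U)=-\Big(1-\tfrac5{16}U+U\,y(u)\Big)^2,\qquad\text{where } y(u)=\int\frac{d\nu(\lambda)}{u-\lambda}.$$

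**Why real data can decide a complex question:** Approximate values of an analytic function on the real axis say nothing about its complex singularities, since a narrow avoided crossing may hide anywhere. For a Stieltjes function the situation is different, because real values bound the measure.

The branch points of the energy in Theorem 1.3 are zeros of $1-y'(u)$. These can only occur where $\int|u-\lambda|^{-2}d\nu\ge1$. A few real values of $y$ and $y'$ confine this set, and hence the branch points, to explicit regions.

Near $U_c$ the measure is governed by tunneling. Hundertmark, Jex and Lange [4] showed that the decay of $\Psi_U$ changes from exponential to $\exp(-c\sqrt{|x|})$ as $U\nearrow U_c$. We will see that this gives the measure a mass of order $\exp(-c/\sqrt\varepsilon)$ within distance $\varepsilon$ of its edge. Balancing $n\varepsilon$ against $1/\sqrt\varepsilon$ produces the exponent $n^{1/3}$.

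**Strategy of the proof:** We first rescale $H_U$ to a bounded linear pencil, using the classical Sturmian form of the Coulomb problem. Any real coupling with a known spectral gap then yields a Stieltjes parametrization. We use three such base points. The points $U=0$ and $U=1/2$ give the disc $|U|<U_c$. The point $U=1$, where the gap comes from Hill's theorem [17], gives the behavior at $U_c$.

Some of the tools come from elsewhere. The fixed point argument in Section 2 is the one used for subordination in free probability [18]. The domain of injectivity in Section 2.3 appears in the work of Biane [19]. Inequality (2.5) is a form of Julia's lemma.

**Organization of the paper:** Section 2 treats abstract pencils, and Section 3 puts helium-type systems into this form. Analyticity in the disc is proved in Section 4. In Section 5 we estimate the measure near the threshold, and in Section 6 we complete the proofs. The appendix recalls a fact about Gevrey bounds. The letters $c,C$ denote positive constants which may change from line to line.

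## 2 Abstract case

Let $A,B$ be bounded self-adjoint operators on a Hilbert space, $\phi$ a unit vector and $g>0$, with
$$A\phi=0,\qquad A\ge g\ \text{ on }\phi^\perp .$$
For small complex $\tau$, the operator $A+\tau B$ has exactly one spectral point $z(\tau)$ near zero, and it is a simple eigenvalue. Inner products are linear in the second argument.

### 2.1 Parametrization by a Stieltjes function

Let $Q$ be the projection onto $\phi^\perp$, and put $b=\langle\phi,B\phi\rangle$ and $f=QB\phi$. On $\phi^\perp$ define $D=g^{-1}A-1\ge0$ and $B'=QBQ-b$. The substitution
$$\tau=\frac g{u-y},\qquad z=\tau(b-y) \tag{2.1}$$
gives $A+\tau B-z=\tau L(u,y)$, where
$$L(u,y)=(u-y)(g^{-1}A-1)+B-b+u=\begin{pmatrix}y&\langle f,\cdot\rangle\\ f&M(u,y)\end{pmatrix}$$
and $M(u,y)=u+(u-y)D+B'$. For $\chi\in\phi^\perp$, the equation $L(u,y)(\phi+\chi)=0$ therefore reads
$$M(u,y)\chi=-f,\qquad y=-\langle f,\chi\rangle. \tag{2.2}$$
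We write $R_u(\lambda)=(u-\lambda)^{-1}$.

**Theorem 2.1.** *There are a positive measure $\nu$ with compact support and mass at most $\|f\|^2$, and a contraction $J:L^2(\nu)\to\phi^\perp$, such that*
$$y(u)=\int R_u\,d\nu,\qquad \chi(u)=JR_u$$
*solve (2.2) for all $u\in\mathbb C\setminus\operatorname{supp}\nu$. For large $|u|$, (2.1) parametrizes $z(\tau)$.*

*Proof.* We use the following consequence of the Schwarz lemma. A holomorphic map of a half-plane into a compact subset of itself has exactly one fixed point, and its derivative there has modulus less than one. By the implicit function theorem, this fixed point depends holomorphically on parameters.

Let $\Phi(u,y)=\langle f,M(u,y)^{-1}f\rangle$. If $\operatorname{Im}u>0$ and $\operatorname{Im}y<\operatorname{Im}u$, then $\operatorname{Im}M\ge\operatorname{Im}u$, since $D\ge0$. Hence $\operatorname{Im}\Phi\le0$ and $|\Phi|\le\|f\|^2/\operatorname{Im}u$.

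So $\Phi(u,\cdot)$ has a unique fixed point $y(u)$. It is holomorphic in $u$ and obeys the same two bounds. By the Herglotz representation, $y(u)=\int R_u\,d\nu$ with $\nu(\mathbb R)\le\|f\|^2$.

For large $|u|$ and $|y|\le1$ we have $\Phi=O(1/u)$. So $y(u)$ extends to a neighborhood of infinity and is real there on the real axis. Thus $\nu$ has compact support.

Now take two solutions $(u,y,\chi)$ and $(u',y',\chi')$ of (2.2) with $u\ne\bar u'$. Then
$$\bar y'-y=\big\langle\chi',\big(M(u,y)-M(u',y')^*\big)\chi\big\rangle .$$
With $\kappa=(\bar y'-y)/(u-\bar u')$, this is
$$\kappa=\langle\chi',\chi\rangle+(1+\kappa)\langle\chi',D\chi\rangle. \tag{2.3}$$

For $u$ in the upper half-plane put $\chi(u)=-M(u,y(u))^{-1}f$. For two such solutions, $\kappa=\langle R_{u'},R_u\rangle_{L^2(\nu)}$. The last term of (2.3) is a product of positive semidefinite kernels, so it is positive semidefinite. Therefore
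$$\Big\|\sum c_i\chi(u_i)\Big\|\le\Big\|\sum c_iR_{u_i}\Big\|_{L^2(\nu)},$$
and $R_u\mapsto\chi(u)$ extends to a contraction $J$.

By analytic continuation, (2.2) holds on the connected set $\mathbb C\setminus\operatorname{supp}\nu$. As $u\to\infty$, both $\tau$ and $z$ tend to zero, so $z=z(\tau)$. ∎

We set
$$F(u)=u-y(u),\qquad I(u)=\int\frac{d\nu(\lambda)}{|u-\lambda|^2}.$$
Taking $u'=u$ in (2.3), and using continuity for real $u$, we get for $\chi=\chi(u)$
$$\langle\chi,D\chi\rangle<1,\qquad I(u)=\frac{\langle\chi,(1+D)\chi\rangle}{1-\langle\chi,D\chi\rangle}. \tag{2.4}$$

### 2.2 Information from real couplings

**Lemma 2.2.** *Let $\tau_0\ne0$ be real and $A+\tau_0B\ge z_0$. Put $y_0=b-z_0/\tau_0$ and $u_0=y_0+g/\tau_0$.*

*(a) The numbers $y_0$ and $u_0-\lambda$, for $\lambda\in\operatorname{supp}\nu$, are zero or have the sign of $\tau_0$. Moreover $\int|u_0-\lambda|^{-1}d\nu\le|y_0|$.*

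*(b) Suppose in addition that $\tau_0>0$, and that $z_0$ is an eigenvalue with a normalized eigenvector $\psi_0$. Suppose $\langle\psi_0,A\psi_0\rangle\le a$, where $0<a<g$, and put $I_0=a/(g-a)$. Then $y(u_0)=y_0$, $I(u_0)\le I_0$, and*
$$|y(u)-y_0|^2\le I_0\,I(u)\,|u-u_0|^2\qquad\text{for } u\notin\operatorname{supp}\nu. \tag{2.5}$$

*Proof.* (a) Replacing $B$ by $-B$ reflects $\nu$, so we may assume $\tau_0>0$. Then $L(u_0,y_0)\ge0$. With $M_0=M(u_0,y_0)$ this gives
$$y_0\ge0,\qquad M_0\ge0,\qquad|\langle f,\chi\rangle|^2\le y_0\langle\chi,M_0\chi\rangle .$$

Let $\operatorname{Re}u>u_0$ and $\operatorname{Re}y<y_0+\operatorname{Re}u-u_0$. Then $\operatorname{Re}M(u,y)\ge M_0+\operatorname{Re}u-u_0$, so $M$ is invertible. Taking $\chi=M^{-1}f$, we obtain $|\Phi|^2\le y_0\operatorname{Re}\Phi$. Hence $|\Phi|\le y_0$.

The fixed point argument now continues $y(u)$ to $\operatorname{Re}u>u_0$, with real values on the real axis and $|y(u)|\le y_0$. Stieltjes inversion and monotone convergence give the claim.

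(b) Since $a<g$, the vector $\psi_0$ is a multiple of some $\phi+\chi_0$, and $(u_0,y_0,\chi_0)$ solves (2.2). The assumption says $g\langle\chi_0,(1+D)\chi_0\rangle\le a(1+\|\chi_0\|^2)$. Equivalently,
$$\langle\chi_0,D\chi_0\rangle<1,\qquad\frac{\langle\chi_0,(1+D)\chi_0\rangle}{1-\langle\chi_0,D\chi_0\rangle}\le I_0 .$$
Solving (2.3) for $\kappa$ gives
$$\frac{y_0-y(u)}{u-u_0}=\frac{\langle\chi_0,(1+D)\chi(u)\rangle}{1-\langle\chi_0,D\chi(u)\rangle}.$$
The Cauchy–Schwarz inequality, (2.4), and $(1-\sqrt{st})^2\ge(1-s)(1-t)$ yield (2.5).

For real $u>u_0$, part (a) gives $y_0-y(u)\ge(u-u_0)I(u)$. Together with (2.5) this shows $I(u)\le I_0$. Letting $u\searrow u_0$ proves the remaining claims. ∎

### 2.3 Domains of analyticity

In the setting of Lemma 2.2(a), write $\zeta=g/\tau$ and define
$$\mathcal P=\{\operatorname{Im}\tau>0:\ (\operatorname{Im}\zeta)^2>4y_0(u_0-\operatorname{Re}\zeta)\}.$$
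In the setting of Lemma 2.2(b), with $a<g/2$, define
$$\mathcal L=\{\operatorname{Im}\tau>0:\ |\tau|^2<\tau_0(\operatorname{Re}\tau+\sigma\operatorname{Im}\tau)\},\qquad\sigma=\frac{g-2a}{2\sqrt{a(g-a)}}.$$
Both sets are star-shaped: with $\tau$ they contain $t\tau$ for $0<t\le1$. For $\mathcal P$ this follows from $y_0u_0\ge0$.

**Proposition 2.3.** *The eigenvalue $z(\tau)$ extends holomorphically from small $\tau$ to $\mathcal P$ and to $\mathcal L$.*

*Proof.* Let $\Omega=\{u\notin\mathbb R: I(u)<1\}$. Since
$$|y(u)-y(u')|\le\sqrt{I(u)I(u')}\,|u-u'|,$$
the function $F$ is injective on $\Omega$. By Theorem 2.1, it suffices to show that $g/\tau\in F(\Omega)$ for all $\tau$ in $\mathcal P$ or $\mathcal L$.

We first show that $F(u)\neq g/\tau$ for such $\tau$, whenever $u=p+iq$ is non-real and $I(u)=1$. In this case $d\pi=|R_u|^2d\nu$ is a probability measure, and
$$F(u)=m+2iq,\qquad m=\int\lambda\,d\pi .$$
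Lemma 2.2(a) and Jensen's inequality give
$$|y_0|\ge\int\frac{|u-\lambda|^2}{|u_0-\lambda|}\,d\pi\ge\frac{q^2}{|u_0-m|}.$$
So $(\operatorname{Im}F)^2\le4y_0(u_0-\operatorname{Re}F)$, which excludes $\mathcal P$.

For $\mathcal L$ we have $I(u_0)\le I_0<1$, which forces $v:=p-u_0<0$. With $X=m-g/\tau_0$, inequality (2.5) becomes
$$(v-X)^2+q^2\le I_0(v^2+q^2).$$
Hence $X<0$, and
$$(1-I_0)q^2\le I_0v^2-(v-X)^2\le\frac{I_0X^2}{1-I_0}.$$
Since $\sigma=(1-I_0)/(2\sqrt{I_0})$, this says $\sigma|\operatorname{Im}F|\le g/\tau_0-\operatorname{Re}F$. This excludes $\mathcal L$.

Now fix $\tau$ in $\mathcal P$ or $\mathcal L$, and consider the set of $t\in(0,1]$ with $g/(t\tau)\in F(\Omega)$. It is open and contains all small $t$.

It is also closed. Indeed, on $\Omega$ we have $|y|^2\le\nu(\mathbb R)$ and $|\operatorname{Im}u|\ge|\operatorname{Im}F(u)|/2$. So a subsequence of the preimages converges to a non-real $u$ with $I(u)\le1$, and we have just excluded $I(u)=1$. Thus $t=1$ belongs to the set. ∎

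## 3 Reduction of helium-type systems to a bounded pencil

Let $N=T+1$, and define the bounded operators
$$K_U=N^{-1/2}(V-UW)N^{-1/2},\qquad B=N^{-1/2}WN^{-1/2}.$$
For $k>0$, a dilation transforms $H_U+k^2$ into $kN^{1/2}(k-K_U)N^{1/2}$. Hence the two largest min–max values of $K_U$ are $k_U=\sqrt{-E_U}$ and $\sqrt{-E_U^{(2)}}$. In particular, $k_U$ is convex.

For $0\le U\le U_c$, the top eigenvectors of $K_U$ are the multiples of $N^{1/2}\tilde\Psi_U$, where $\tilde\Psi_U(x)=k_U^{-3}\Psi_U(x/k_U)$. The virial theorem gives $\langle\tilde\Psi_U,N\tilde\Psi_U\rangle=2$. So the normalized eigenvector $\psi_U$ satisfies
$$\langle\psi_U,B\psi_U\rangle=\frac{w_U}{2k_U}.$$

For a *base point* $0\le s<U_c$ we apply Section 2 with
$$A=k_s-K_s,\qquad\tau=U-s,\qquad0<g\le k_s-\sqrt{-E_s^{(2)}} .$$
Then $A+\tau B=k_s-K_U$, and $E_U=-(k_s-z(U-s))^2$ for real $U$ near $s$. For $s<r\le U_c$, the quantity in Lemma 2.2(b) is
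$$\langle\psi_r,A\psi_r\rangle=k_s-k_r-(r-s)\frac{w_r}{2k_r}. \tag{3.1}$$

*Proof of Theorem 1.3.* For $s=0$ we have $k_0=1$, $E_0^{(2)}=-5/8$ and $b=5/16$. Apply Theorem 2.1. ∎

We also need a bound at negative coupling. With $p_j=-i\nabla_j$, we split the kinetic energy in the manner of [20]:
$$T=\tfrac29\big(p_1+\tfrac12p_2\big)^2+\tfrac29\big(p_2+\tfrac12p_1\big)^2+\tfrac89\Big(\frac{p_1-p_2}2\Big)^2 .$$
The three momenta are conjugate to $x_1$, $x_2$ and $x_1-x_2$, respectively. Applying the hydrogen bound $\alpha p^2-Z/|x|\ge-Z^2/(4\alpha)$ to each term gives $E_{-4}\ge-\frac98-\frac98-\frac92$. Hence
$$k_{-4}<2.6. \tag{3.2}$$

Finally, $E_U$ is real analytic on $[-1.1,U_c)$, where it is a simple isolated eigenvalue. For negative $U$ in this range, note that $E_U\le-1$, while the essential spectrum starts at $\min(-1/2,-U^2/4)=-1/2$.

## 4 Analyticity in the critical disc

**Proposition 4.1.** *We have $U_*>5/8$. If (Num) holds, then $U_*\ge U_c$, and $\mathcal E$ extends holomorphically across every point $U\ne U_c$ with $|U|=U_c$.*

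*Proof.* Consider a point $U$ with $|U|\le U_*$. If $U\in[-1.1,U_c)$, it is a regular point of $\mathcal E$, by the real analyticity of $E_U$.

Suppose instead that $U-s$ lies in a set $\mathcal P$ or $\mathcal L$ for a base point $s<U_*$. Then $U$ is again regular. Indeed, the set and the disc of convergence are both star-shaped about $s$, and $-(k_s-z(U-s))^2$ agrees with $\mathcal E$ near $s$.

A power series has a singular point on its circle of convergence, and $\mathcal E$ has real coefficients. So it suffices to cover the points $U=\rho e^{i\theta}$, $0^\circ<\theta<180^\circ$, by such sets.

**The sets $\mathcal P$.** Take $s=0$ and $g=0.2094$. With $X=\operatorname{Re}\zeta=(g/\rho)\cos\theta$, the condition defining $\mathcal P$ is
$$X^2-4y_0X+4y_0u_0<(g/\rho)^2 .$$
The left side is convex in $X$, so it only has to be checked at the endpoints of an interval. We use three choices of $\tau_0$, based on (3.2), on $U_c\le2$, and on (Num), respectively.

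| $\tau_0$ | $z_0$ | $y_0$ | $u_0$ | upper bound for the left side |
|---|---|---|---|---|
| $-4$ | $-1.6$ | $-0.0875$ | $-0.13985$ | $P_1=X^2+0.35X+0.04895$ |
| $2$ | $0.2928$ | $0.1661$ | $0.2708$ | $P_2=X^2-0.6644X+0.17992$ |
| $1/2$ | $0.14797$ | $0.01656$ | $0.43536$ | $P_3=X^2-0.06624X+0.02884$ |

For $\rho=5/8$ we have $(g/\rho)^2>0.1122$ and $|X|<0.336$. Moreover, $P_1<0.1114$ on $[-0.336,0.13]$ and $P_2<0.1105$ on $[0.13,0.336]$. By star-shapedness, all $\rho\le5/8$ are covered. This proves $U_*>5/8$.

From now on assume (Num). For $\rho=1.098$ we have $(g/\rho)^2>0.0363$.

- If $55^\circ\le\theta\le105^\circ$, then $X\in[-0.05,0.11]$, where $P_3<0.035$.
- If $105^\circ\le\theta<180^\circ$, then $X\in[-0.191,-0.049]$, where $P_1<0.035$.

This covers all $\theta\ge55^\circ$ and $\rho\le U_c$.

**The sets $\mathcal L$.** With $\tau_0=r-s$, the condition $U-s\in\mathcal L$ reads
$$\rho+\frac{rs}\rho<(r+s)\cos\theta+(r-s)\,\sigma\sin\theta. \tag{4.1}$$
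The right side is concave for $0^\circ\le\theta\le90^\circ$, so again it suffices to check endpoints. Hypothesis (Num) gives
$$k_1\ge0.72645,\quad k_{10/13}\ge0.78064,\quad0.852\le k_{1/2}\le0.85203,\quad\sqrt{-E^{(2)}_{1/2}}\le0.73247 .$$
In the cases below, (3.1) is decreasing in $k_r$. We obtain these admissible values.

| $s$ | $r$ | $g$ | $a$ | $\sigma>$ | range of $\theta$ | right side of (4.1) at the endpoints |
|---|---|---|---|---|---|---|
| $0$ | $10/13$ | $0.2094$ | $0.02771$ | $1.085$ | $[33^\circ,55^\circ]$ | $>1.099$, $\ >1.124$ |
| $0$ | $1$ | $0.2094$ | $0.0595$ | $0.478$ | $[20^\circ,33^\circ]$ | $>1.103$, $\ >1.099$ |
| $1/2$ | $1$ | $0.1195$ | $0.0186$ | $0.949$ | $[10^\circ,20^\circ]$ | $>1.559$, $\ >1.571$ |
| $1/2$ | $U_c$ | $0.1195$ | $0.0437$ | $0.278$ | $(0^\circ,10^\circ]$ | see below |

In the first two rows the left side of (4.1) is $\rho\le1.098$, so their ranges are covered. The second row also covers $0^\circ<\theta\le20^\circ$ when $\rho<1$, since its right side is at least $1$ there.

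It remains to treat $1\le\rho\le U_c$ and $\theta\le20^\circ$. Here the left side of (4.1) increases with $\rho$. In the third row it is less than $1.554$. In the last row, (4.1) at $\rho=U_c$ is equivalent to
$$\tan\frac\theta2<\sigma\,\frac{U_c-1/2}{U_c+1/2}.$$
This holds, because the right side exceeds $0.103$ and $\tan5^\circ<0.088$.

So every point $U\ne U_c$ with $|U|=\min(U_*,U_c)$ is regular, and the proposition follows. ∎

## 5 The measure near the threshold

This section does not use (Num). Let $k_c=2^{-1/2}$. We rely on two published results.

- **Hill [17].** The operator $H_1$ has exactly one eigenvalue below $-1/2$.
- **Hundertmark, Jex and Lange [4, Theorems 1.2 and 1.3].** Their operator is unitarily equivalent to $\frac12H_U$. Their bounds imply that, for fixed $r_0\in(1,U_c)$ and uniformly in $r_0\le U\le U_c$,
$$\Psi_U(x)\le C\exp\big(-c\sqrt{|x|}-c\sqrt{k_U-k_c}\,|x|\big), \tag{5.1}$$
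and that
$$\Psi_{U_c}(x)\ge c\exp\big(-C\sqrt{|x|}\big)\qquad\text{for }|x_2|\le2. \tag{5.2}$$

By Hill's theorem we can take the base point $s=1$ with $g=k_1-k_c$. For every $1<r\le U_c$, the quantity (3.1) is then less than $g$. So Lemma 2.2(b) applies, with
$$u_0=b+\eta(r),\qquad\eta(r)=\frac{k_r-k_c}{r-1}.$$
The function $\eta$ maps $(1,U_c]$ bijectively onto $[0,\infty)$.

Let $\mu$ be the image of $\nu$ under $\lambda\mapsto\delta=b-\lambda$, and put $m_j=\int\delta^{-j}d\mu$. Lemma 2.2 with $r=U_c$ shows that $\operatorname{supp}\mu\subset[0,\infty)$ and $m_2<\infty$. For general $r$ it gives
$$G(\eta):=b+\eta-\int\frac{d\mu(\delta)}{\eta+\delta}=\frac g{r-1}\qquad\text{at }\eta=\eta(r). \tag{5.3}$$

The vector $\psi(\eta)=\phi+JR_{b+\eta}$ is a top eigenvector of $K_r$. At $\eta=0$ this holds by continuity. Moreover $1\le\|\psi(\eta)\|^2\le1+m_2$. Therefore
$$N^{-1/2}\psi(\eta)=\alpha\,\tilde\Psi_r\qquad\text{with }c\le|\alpha|\le C. \tag{5.4}$$
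Note also that $w_r\ge w_{U_c}>0$, by the variational principle.

**Proposition 5.1.** *For all $j\ge2$ we have $c^j\,j!^2\le m_j\le C^j\,j!^2$.*

### 5.1 Lower bound

Let $P(\varepsilon)=\int_{[0,\varepsilon]}\delta^{-2}d\mu$. Fix a unit vector $e\in\mathbb R^3$, and for large $\ell$ put
$$\varphi_\ell(\eta)=\int_{|x_1-\ell e|\le1,\ |x_2|\le1}N^{-1/2}\psi(\eta)\,dx .$$
By (5.1), (5.2) and (5.4), we have for small $\eta\ge0$
$$|\varphi_\ell(\eta)|\le Ce^{-c\sqrt\eta\,\ell},\qquad|\varphi_\ell(0)|\ge c\,e^{-C\sqrt\ell}.$$
Since $J$ is a contraction,
$$\varphi_\ell(\eta)=d_\ell+\int\frac{h_\ell(\delta)}{\eta+\delta}\,d\mu(\delta),\qquad|d_\ell|+\|h_\ell\|_{L^2(\mu)}\le C .$$

Split the integral at $\delta=\varepsilon$. The part with $\delta\le\varepsilon$ is at most $C\sqrt{P(\varepsilon)}$ for $\eta\ge0$. The rest of $\varphi_\ell$ is holomorphic and bounded by $C$ in the disc $|\eta|<\varepsilon/2$. On the segment $[\varepsilon/8,\varepsilon/4]$ it is at most $C\big(\sqrt{P(\varepsilon)}+e^{-c\sqrt\varepsilon\,\ell}\big)$.

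The harmonic measure of this segment at $0$ is an absolute constant $\omega\in(0,1)$. So the two-constants theorem gives
$$c\,e^{-C\sqrt\ell}\le|\varphi_\ell(0)|\le C\big(P(\varepsilon)^{\omega/2}+e^{-c\omega\sqrt\varepsilon\,\ell}\big).$$
Take $\ell=\Lambda/\varepsilon$ with a large fixed $\Lambda$. For small $\varepsilon$ the last term is then negligible, and
$$P(\varepsilon)\ge e^{-C/\sqrt\varepsilon}.$$
With $\varepsilon=j^{-2}$ we get $m_{j+2}\ge j^{2j}e^{-Cj}$ for large $j$. This proves the lower bound.

### 5.2 Upper bound

We compare with a pencil whose measure stays away from the edge. For small $\varepsilon>0$ let
$$B_\varepsilon=N^{-1/2}\max(W,\varepsilon)N^{-1/2}.$$
Define $\mu_\varepsilon$ and $G_\varepsilon$ from the pair $A,B_\varepsilon$ in the same way as $\mu$ and $G$.

The operator $S=k_c-K_{U_c}$ satisfies $S\ge0$ and $S\ge k_c/2-CN^{-1}$. Hence $S+\varepsilon N^{-1}\ge c\varepsilon$, and
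$$A+U_cB_\varepsilon\ge A+(U_c-1)B+\varepsilon N^{-1}=g+S+\varepsilon N^{-1}\ge g+c\varepsilon .$$
By Lemma 2.2(a), $\mu_\varepsilon$ is supported in $[c_1\varepsilon,\infty)$ for some $c_1>0$. Its mass is bounded uniformly in $\varepsilon$.

For $\eta>0$, Theorem 2.1 provides a nonzero solution of
$$G_\varepsilon(\eta)\,(1-g^{-1}A)\psi=(B_\varepsilon+\eta)\psi .$$
Since $B_\varepsilon+\eta>0$, the function $G_\varepsilon$ cannot vanish on $(0,\infty)$. It is positive at infinity, so it is positive throughout. As $1-g^{-1}A$ has only one positive direction, it follows that
$$\frac1{G_\varepsilon(\eta)}=\max_{\psi\ne0}\frac{\langle\psi,(1-g^{-1}A)\psi\rangle}{\langle\psi,(B_\varepsilon+\eta)\psi\rangle}.$$
The same formula holds for $G$ and $B$, with maximizer $\psi_r$.

Use $\psi_r$ as a trial vector for $G_\varepsilon$. The potentials differ only where $|x_1-x_2|>1/\varepsilon$. So (5.1) gives, for $0<\eta\le\eta(r_0)$,
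$$0\le G_\varepsilon(\eta)-G(\eta)\le G(\eta)\,\frac{\langle\psi_r,(B_\varepsilon-B)\psi_r\rangle}{\langle\psi_r,B\psi_r\rangle}\le Ce^{-c_2/\sqrt\varepsilon}. \tag{5.5}$$

Let $j\ge2$, $t=c_1\varepsilon/4$ and $h=t/(j+1)$. The $j$-th finite difference of $G$ on the nodes $h,2h,\dots,(j+1)h$ has modulus
$$j!\,h^j\int\frac{d\mu(\delta)}{\prod_{i=1}^{j+1}(\delta+ih)}\ \ge\ j!\,h^j\,\frac{\mu([0,t])}{(2t)^{j+1}} .$$
The corresponding difference of $G_\varepsilon$ has modulus at most $C\,j!\,h^j(4t)^{-j-1}$. By (5.5), the two differ by at most $C\,2^je^{-c_2/\sqrt\varepsilon}$. Since $j!\,h^j\ge(t/e)^j$, we obtain
$$\mu([0,t])\le C\,2^{-j}+C\,(4e)^je^{-c_2/\sqrt\varepsilon}.$$
The choice $j=\lfloor c_2/(5\sqrt\varepsilon)\rfloor$ gives $\mu([0,t])\le Ce^{-c/\sqrt t}$. After enlarging $C$, this holds for all $t>0$. Hence
$$m_j=j\int_0^\infty\mu([0,t])\,t^{-j-1}dt\le C^j\,j!^2 ,$$
which completes the proof of Proposition 5.1. ∎

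## 6 Asymptotic behavior of the coefficients

We say that $f$ obeys *Gevrey bounds of order $p$* on a set if $|f^{(j)}|\le C^{j+1}j!^p$ there for all $j$. These bounds are stable under products, composition and inversion; see Appendix A.

*Proof of Theorem 1.2.* We have already shown that $U_*>5/8$. It suffices to consider $1/3<\beta<1$. Suppose, for contradiction, that $|e_n|\le CU_c^{-n}\exp(-n^\beta)$.

Then $E_U=\mathcal E(U)$ on $[0,U_c]$. Since
$$\sum_n n^j\exp(-n^\beta)\le C^{j+1}j!^{1/\beta},$$
the energy obeys Gevrey bounds of order $1/\beta$ on this interval. So does $\eta(r)$ on $[r_0,U_c]$, where also
$$\eta'(r)\le-\frac{w_r}{2k_r(r-1)}\le-c .$$
Hence the inverse function $r(\eta)$ obeys the same bounds. By (5.3), so does $G$ for small $\eta>0$.

For $j\ge2$ we have $|G^{(j)}(\eta)|=j!\int(\eta+\delta)^{-j-1}d\mu$. Letting $\eta\searrow0$ gives
$$m_{j+1}\le C^{j+1}j!^{1/\beta-1}.$$
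This contradicts Proposition 5.1, since $1/\beta-1<2$. The claim about the limit superior follows, and it implies $U_*\le U_c$. ∎

*Proof of Theorem 1.1.* Proposition 4.1 and Theorem 1.2 show that $U_*=U_c$, and that $U_c$ is the only singular point on the circle. It remains to prove (1.2).

In the sector $\Sigma=\{|\arg\eta|\le3\pi/4\}$ we have $|\eta+\delta|\ge\delta/\sqrt2$. By Proposition 5.1, $G$ obeys Gevrey bounds of order $3$ in $\Sigma$ near zero. Moreover,
$$G(\eta)=G(0)+(1+m_2)\eta+O(\eta^2)\qquad\text{in }\Sigma .$$
Let $\zeta-G(0)$ be small and nonzero, with argument of modulus less than $2\pi/3$. By Rouché's theorem, $G(\eta)=\zeta$ has exactly one solution in the disc of radius $|\eta_1|/5$ about $\eta_1=(\zeta-G(0))/(1+m_2)$. This disc lies in $\Sigma$. The resulting inverse $G^{-1}$ is holomorphic and obeys Gevrey bounds of order $3$.

The map $U\mapsto g/(U-1)$ sends the points of the disc $|U|<U_c$ which are close to $U_c$ into the domain of $G^{-1}$. There we have
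$$\mathcal E(U)=-\Big(k_c+(U-1)\,G^{-1}\Big(\frac g{U-1}\Big)\Big)^2 ,$$
because this identity holds for real $U$ by (5.3).

So $\mathcal E$ obeys Gevrey bounds of order $3$ near $U_c$. By Proposition 4.1 and compactness, it obeys them on the whole open disc. Cauchy's estimate for $\mathcal E^{(j)}$ now gives, for $j\le n/2$,
$$|e_n|\,U_c^{\,n}\le C^{j+1}j!^3\,\frac{(n-j)!}{n!}\le C\Big(\frac{2Cj^3}{n}\Big)^j .$$
Choosing $j=\lfloor c\,n^{1/3}\rfloor$ with small $c$ proves (1.2).

The series therefore converges absolutely for $|U|\le U_c$. It equals $E_U$ on $[0,U_c)$ by analyticity, and at $U_c$ by continuity. ∎

## Appendix A. Gevrey bounds

Let $p\ge1$. Gevrey bounds of order $p$ at a point are preserved by products and by composition. They are also preserved by inversion, provided $|f'|\ge c$ at that point. The new constant depends only on the old constants, on $p$ and on $c$. This is classical [21], and the argument is the same for real and complex variables.

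For products, use the Leibniz rule. For positive integers $j_1,\dots,j_k$ one has
$$k!\,j_1!\cdots j_k!\le(j_1+\dots+j_k)!\,.$$
Divide the $j$-th Taylor coefficient by $j!^{p-1}$. By this inequality, the formula for the coefficients of a composition, and the recursion for those of an inverse, are then majorized by the ones for $p=1$. That case is the usual majorant argument for analytic functions.
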